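\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{center}
{\Large\bf Global adjoint parametrizations and invariant measures\\[3pt] of semisimple groups}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We parametrize the orbits of a real semisimple Lie group, classical or exceptional, under the adjoint action of its maximal compact subgroup. The gauge fixed element is an ordered product of elementary exponentials. Its parameters run over an explicit convex domain, whose closure meets every orbit and whose interior has no gauge copies. The Haar measure is a product of trigonometric and hyperbolic factors. The same formula holds for compact groups under symmetric subgroups. For general reductive subgroups, including non-compact ones, we obtain finitely many charts with their Jacobians. The results solve the gauge fixing of the group variable in vector gauged Wess-Zumino-Witten-Novikov models of any rank.
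\end{abstract}

\section{Introduction}

Much of what physics needs from a Lie group can be read off from its algebra. When the group manifold is itself the configuration space, one also needs coordinates, their ranges and the invariant measure. Coordinates adapted to left and right translations are well understood. Coset and double coset decompositions lead to Euler angles for all compact connected groups \cite{CDS}. Products of root $SU(2)$ subgroups give coordinates in which the Haar measure factorizes \cite{Lu,MT}. Related formulas are known for plane rotations in $SO(n)$ \cite{AOU} and for some non-compact groups \cite{CP}.

Less is known when a subgroup $H\subset G$ is gauged through the adjoint action, as in the gauged Wess-Zumino-Witten-Novikov models. One then wants to write
\begin{equation}\label{adj}
g=h\,\bar g(x)\,h^{-1},\qquad h\in H,
\end{equation}
with $x$ a complete set of independent invariants. Lugo \cite{Lugo} gave such forms for the pseudo-orthogonal, pseudo-unitary and special linear groups under their maximal compact subgroups, and for some compact pairs. They are local, and the measure is not computed. For $SO(p,q)$ and $SU(p,q)$ they contain the exponential of a general $(p-1)\times(q-1)$ block. They also single out one singular value, so that in higher rank an orbit is met several times. That paper leaves open the symplectic groups, $SU^*(2n)$ and a conjecture on maximal tori, and points out the lack of a general theorem.

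The more complete results known to us concern special pairs. Explicit gauges exist for the orthogonal cosets of rank one \cite{FL,BS,BaS,DST}, and the Haar measure factorizes on unitary Hessenberg matrices \cite{KN}. The radial measure of $U(n+m)$ under the single block $U(m)$ was found in \cite{Ner}. An abstract integration formula for isometric actions is given in \cite{Mag}.

Our purpose is to obtain \eqref{adj} for every Riemannian symmetric pair $(G,K)$ of non-compact or compact type, with exact ranges and measure. We will find
\[
\bar g=e^{\tau}\;k_\ell(\xi_\ell)\cdots k_1(\xi_1)\;e^{\Phi},
\]
where $\tau$ and $\Phi$ lie in abelian subalgebras and each $k_j$ consists of one or two rotations attached to a restricted root. The precise statements close Sections 2.4 and 2.5. Section 3 works out the cases left open in \cite{Lugo}, and Section 4 treats other subgroups.

\section{The semisimple groups}

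Let $G$ be a connected real semisimple group with finite centre $Z$ and no compact factors. We use the standard structure theory \cite{H1,Kn}. Let $\sigma$ be a Cartan involution, $\f g=\f k\oplus\f p$ its decomposition and $K$ the maximal compact subgroup, which is connected. Let $\f a\subset\f p$ be maximal abelian, $M$ its centralizer in $K$ and $M_0$ the identity component of $M$.

A restricted root $\beta$ has root space $\f g_\beta$, multiplicity $m_\beta$ and coroot $h_\beta\in\f a$, with $\beta(h_\beta)=2$. It is indivisible if $\beta/2$ is not a root. We put $m_{2\beta}=0$ if $2\beta$ is not a root. A choice of positive roots gives the open chamber $\f a_+$ and the groups $N$, $\bar N=\sigma N$ and $P=MAN$, where $A=\exp\f a$. For indivisible $\beta>0$ we set
\begin{equation}\label{nbeta}
\rho_\beta=\tfrac12(m_\beta+2m_{2\beta})\,\beta,\qquad \rho=\sum_\beta\rho_\beta,\qquad
n_\beta=(\rho-\rho_\beta)(h_\beta).
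\end{equation}
If $\beta$ is simple its reflection fixes $\rho-\rho_\beta$, so $n_\beta=0$.

The gauge will be fixed in stages. Constant factors in measures are dropped throughout. We call a map a \emph{full chart} if it is a measure preserving diffeomorphism onto an open set whose complement has measure zero. Let a group $L$ act on a manifold $\mathcal X$, preserving its measure. An $L'$-equivariant map $\mathcal Y\to\mathcal X$ is a \emph{slice with residual group} $L'\subset L$ if $L\times_{L'}\mathcal Y\to\mathcal X$ is a full chart.\footnote{The groups $L,L'$ will be unimodular. The measure on $L\times_{L'}\mathcal Y$ is built from the invariant measure of $L/L'$ and an $L'$-invariant measure on $\mathcal Y$, which we call the measure of the slice.} Two rules follow from the definition.
\begin{itemize}
\item[(i)] A slice for $L'$ in $\mathcal Y$ is a slice for $L$ in $\mathcal X$.
\item[(ii)] If $L$ also acts on $\mathcal X'$, preserving its measure, then $\mathcal Y\times\mathcal X'$ is a slice in $\mathcal X\times\mathcal X'$ with residual group $L'$.
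\end{itemize}

\subsection{Reduction of a vector space under a diagonal group.}

Let a group $B$ act on $V=V_1\oplus\dots\oplus V_r$, where $V_s=\R$ or $\C$, through characters $\chi_s$, preserving Lebesgue measure. Put
\[
B_0=B,\qquad B_s=B_{s-1}\cap\ker\chi_s,\qquad I_s=\chi_s(B_{s-1}).
\]
Assume that $I_s$ is $F_s$ or $\R_+\times F_s$, with $F_s$ a closed subgroup of $U(1)$. This is automatic for compact $B$. Define $\Gamma_s\subset V_s$ by imposing those of the following conditions that apply:
\begin{equation}\label{rules}
\begin{array}{ll}
v_s>0 & \text{if $V_s=\C$ and $F_s=U(1)$, or $V_s=\R$ and $F_s=\{\pm1\}$},\\
0<\arg v_s<2\pi/\nu\quad & \text{if $V_s=\C$ and $F_s$ has finite order $\nu\ge2$},\\
|v_s|=1 & \text{if $\R_+\subset I_s$}.
\end{array}
\end{equation}
The group $B_{s-1}$ fixes $v_1,\dots,v_{s-1}$. It brings almost every $v_s$ into $\Gamma_s$, by an element which is unique modulo $B_s$. Hence, with $\Gamma=\prod_s\Gamma_s$, the map $B/B_r\times\Gamma\to V$ is injective and misses only a null set.

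In the coordinates $\log|v_s|$, $\arg v_s$ the group acts by translations and $\Gamma$ is flat, so the Jacobian is a non-zero constant. In these coordinates Lebesgue measure has the $B$-invariant density $\prod_s|v_s|^{\dim_\R V_s}$. Therefore $\Gamma$ is a slice whose residual group is the kernel $B_r$ of the action. Its measure is
\begin{equation}\label{pi}
\Pi(v)\,dv,\qquad \Pi(v)=\prod_{s:\,F_s=U(1)}v_s,
\end{equation}
where $dv$ is the Euclidean measure of $\Gamma$. The Jacobian extends by continuity, and stays positive, at the points where an unconstrained $v_s$ vanishes. For compact $B$ the set $\Gamma$ is a convex cone, open in its linear span.

\subsection{The rank one factors.}

For a root $\beta>0$ put
\[
\f k_\beta=\{e+\sigma e:\ e\in\f g_\beta\},\qquad \f p_\beta=\{e-\sigma e:\ e\in\f g_\beta\}.
\]
Any non-zero $e\in\f g_\beta$ can be scaled so that $(e,h_\beta,-\sigma e)$ is a standard $\f{sl}(2,\R)$ triple. We scale the Killing norm of $\f k_\beta$ so that $|e+\sigma e|=1$ for such $e$. Then $X=\theta(e+\sigma e)$ generates the rotation by $\theta$ in $SL(2,\R)$, and
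\begin{equation}\label{rot}
\Ad(e^X)h_\beta=\cos2\theta\;h_\beta-\sin2\theta\;(e-\sigma e).
\end{equation}
In any finite dimensional representation $X$ is diagonalizable with eigenvalues in $i\theta\mathbb Z$. So $e^X$ is a polynomial in $X/\theta$ with trigonometric coefficients.

Now let $\beta$ be indivisible. For $\xi=(X,Y)\in\f k_\beta\oplus\f k_{2\beta}$ write $\theta=|X|$, $\psi=|Y|$, and define
\begin{equation}\label{kbeta}
k_\beta(\xi)=e^Ye^X,\qquad
\cB_\beta=\begin{cases}\{\theta<\pi/2\}&\text{if } m_{2\beta}=0,\\
\{\theta<\pi/4,\ \psi<\pi/2\}&\text{if } m_{2\beta}>0.\end{cases}
\end{equation}
Let $S_\beta$ be the sphere through $h_\beta$ in $\R h_\beta\oplus\f p_{2\beta}\oplus\f p_\beta$. We claim that $\xi\mapsto\Ad(k_\beta(\xi))h_\beta$ is a full chart $\cB_\beta\to S_\beta$ which avoids $-h_\beta$, with measure
\begin{equation}\label{sphere}
dS_\beta=\omega_\beta(\xi)\,d\xi,\qquad
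\omega_\beta=\Big(\frac{\sin2\theta}{\theta}\Big)^{m_\beta-1}(\cos2\theta)^{m_{2\beta}}
\Big(\frac{\sin2\psi}{\psi}\Big)^{m_{2\beta}-1}.
\end{equation}
The last factor is omitted when $m_{2\beta}=0$.

If $m_{2\beta}=0$, then by \eqref{rot} these are geodesic coordinates on the sphere. If $m_{2\beta}>0$, then $\ad Y$ preserves $\f p_\beta$, since $3\beta$ is not a root. The image of $\xi$ has the components
\[
\cos2\theta\,\Ad(e^Y)h_\beta\in\R h_\beta\oplus\f p_{2\beta},\qquad
-\sin2\theta\,\Ad(e^Y)(e-\sigma e)\in\f p_\beta .
\]
By \eqref{rot} for $2\beta$, the vector $Y$ is a geodesic coordinate for the direction of the first component. Given $Y$, the second component determines $X$. We thus reach, once, each point whose first component is not in $\R_{\le0}h_\beta$. Formula \eqref{sphere} is the round measure of the join of $S^{m_{2\beta}}$ and $S^{m_\beta-1}$. This proves the claim.

We also need the Gauss decomposition $k=\bar n\,m\,a\,n\in\bar NMAN$. On this open dense cell the invariant measure of $K/M=G/P$ is
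\begin{equation}\label{HC}
d(kM)=a^{2\rho}\,d\bar n
\end{equation}
\cite[Ch.~I, Thm.~5.20]{H2}. The subgroup generated by $\f g_{\pm\beta}$ has real rank one. Its flag manifold is $S_\beta$, and its open cell is the complement of $-h_\beta$. Let $N_\beta=\exp(\f g_\beta\oplus\f g_{2\beta})$ and $\bar N_\beta=\sigma N_\beta$. For $\xi\in\cB_\beta$ we can then write
\begin{equation}\label{gauss}
k_\beta(\xi)=\bar n_\beta\,p_\beta,\qquad \bar n_\beta\in\bar N_\beta,\quad p_\beta\in M a_\beta N_\beta,\quad
a_\beta=\exp(h_\beta\log\Delta_\beta),
\end{equation}
with $\Delta_\beta>0$. By \eqref{HC} in rank one, $\xi\mapsto\bar n_\beta$ is a full chart of $\bar N_\beta$, with
\begin{equation}\label{HC1}
d\bar n_\beta=\Delta_\beta^{-2\rho_\beta(h_\beta)}\,dS_\beta .
\end{equation}

Since $Z\subset M$, we may compute $\Delta_\beta$ in the adjoint group. For $Y=0$, the Gauss decomposition in $SL(2,\R)$ gives $\Delta_\beta=\cos\theta$. For $X,Y\ne0$ write $Y=\psi(e'+\sigma e')$. The vectors $e,e',\sigma e,\sigma e'$ generate a copy of $\f{su}(2,1)$ \cite[Ch.~IX, Thm.~3.1]{H1}. In its defining representation we can take $\sigma$ to be minus the Hermitian conjugate, and\footnote{$E_{ab}$ denotes a matrix unit. Later we also write $A_{ab}(x)=xE_{ab}-\bar xE_{ba}$.}
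\[
h_\beta={\rm diag}(2,0,-2),\qquad e=\sqrt2\,(E_{12}+E_{23}).
\]
The invariant Hermitian form is then proportional to $E_{13}-E_{22}+E_{31}$, which forces $e'=\pm iE_{13}$. The first row of $e^Y$ is $(\cos\psi,0,\pm i\sin\psi)$. The first column of $e^X$ is $(\cos^2\theta,-\sqrt2\sin\theta\cos\theta,\sin^2\theta)$. The $(1,1)$ entry of $e^Ye^X$ has modulus $\Delta_\beta^2$ by \eqref{gauss}. So in all cases
\begin{equation}\label{Delta}
\Delta_\beta=\big(\cos^2\psi\,\cos^4\theta+\sin^2\psi\,\sin^4\theta\big)^{1/4},
\end{equation}
the case $X=0$ following by continuity.

\subsection{Reduction of $K$ under $M$.}

Fix a reduced expression $s_1\cdots s_\ell$ of the longest element of the Weyl group, where $s_j$ is the reflection in a simple root $\alpha_j$. The roots $\beta_j=s_1\cdots s_{j-1}\alpha_j$ list each indivisible positive root once. We abbreviate the subscript $\beta_j$ to $j$ and define
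\begin{equation}\label{kxi}
k(\xi)=k_\ell(\xi_\ell)\cdots k_1(\xi_1),\qquad \xi\in V=\bigoplus_{\beta>0}\f k_\beta .
\end{equation}
The group $M$ acts orthogonally on each $\f k_\beta$, and
\begin{equation}\label{equiv}
m\,k(\xi)\,m^{-1}=k(\Ad(m)\xi).
\end{equation}
Thus the adjoint action of $M$ is linear in $\xi$. We proceed in three steps.

\paragraph{The measure.} We first show that $(\xi,m)\mapsto k(\xi)m$ is a full chart $\prod_j\cB_j\times M\to K$, with
\begin{equation}\label{haarK}
dk=\prod_{j=1}^\ell\omega_j\,\Delta_j^{\,n_j}\;d\xi\,dm .
\end{equation}
For complex $G$ this is Lu's formula \cite{Lu}. The argument adapts the rank one reduction of Gindikin and Karpelevich \cite{GK}. Products of rank one cells of $K/M$ appear, without the measure, in \cite{RS}.

Let $\bar N_{(j)}\subset\bar N$ be the subgroup whose roots are the negative multiples of $\beta_1,\dots,\beta_j$. We prove by induction that
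\[
k_j\cdots k_1\in\bar u_j\,M\,a_1\cdots a_j\,N,\qquad \bar u_j\in\bar N_{(j)},
\]
and that $(\xi_1,\dots,\xi_j)\mapsto\bar u_j$ is a full chart of $\bar N_{(j)}$ with
\begin{equation}\label{ind}
d\bar u_j=\prod_{l\le j}\Delta_l^{-n_l}\,d\bar n_l .
\end{equation}
The case $j=0$ is trivial. Put $w=s_1\cdots s_{j-1}$. The image of the positive system under $w$ has the indivisible roots $-\beta_1,\dots,-\beta_{j-1},\beta_j,\dots,\beta_\ell$, and $\beta_j$ is simple in it. Hence $w\rho=\rho-2\sum_{l<j}\rho_l$ and $(w\rho)(h_j)=\rho_j(h_j)$, that is,
\begin{equation}\label{sumrho}
2\sum_{l<j}\rho_l(h_j)=n_j .
\end{equation}

Removing the multiples of $\beta_j$ from that positive system leaves the roots of a nilpotent group $Q$. It is the unipotent radical of a parabolic subgroup whose Levi factor contains $MA$, $N_j$ and $\bar N_j$, so these groups normalize $Q$. Moreover $Q=\bar N_{(j-1)}(Q\cap N)$. The $Q$-orbit of the origin of $G/P$ is therefore a copy of $\bar N_{(j-1)}$, and its $Q$-invariant measure is $d\bar u_{j-1}$.

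The element $p_j$ of \eqref{gauss} normalizes $Q$ and fixes the origin. It thus acts on this orbit by a diffeomorphism $\bar u\mapsto p_j*\bar u$, which multiplies the measure by a constant. The constant is the modulus of the determinant of $p_j$ on the tangent space at the origin. Compact and unipotent elements do not contribute, so by \eqref{sumrho} it equals $\Delta_j^{-n_j}$.

We have $p_j\bar u\,p_j^{-1}\in(p_j*\bar u)(Q\cap N)$. Multiplying $k_{j-1}\cdots k_1$ on the left by $k_j=\bar n_jp_j$ therefore multiplies its $A$-component by $a_j$, and gives
\[
\bar u_j=\bar n_j\,(p_j*\bar u_{j-1}).
\]
Finally $\bar N_{(j)}=\bar N_j\ltimes\bar N_{(j-1)}$, with the product Haar measure. The map $(\xi_j,\bar u_{j-1})\mapsto\bar u_j$ is triangular, so it is a full chart and \eqref{ind} holds.

For $j=\ell$ we have $\bar N_{(\ell)}=\bar N$. Insert \eqref{ind} and \eqref{HC1} in \eqref{HC}. The exponent of $\Delta_j$ is $2\rho(h_j)-n_j-2\rho_j(h_j)=n_j$, which proves \eqref{haarK}.

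\paragraph{The components of $M$.} To obtain a connected domain we absorb $M/M_0$ in the ranges of some angles. Call $j$ \emph{circular} if $\beta_j$ is simple and has multiplicity one. Then $\f g_{2\beta_j}=[\f g_{\beta_j},\f g_{\beta_j}]=0$. The variable $\xi_j$ is a single real angle, and its factor in \eqref{haarK} is $1$. Put $\gamma_j=k_j(\pi)\in M$. As $M$ acts on the line $\f k_{\beta_j}$ by signs, $\gamma_j$ commutes with $M_0$, and $m\gamma_jm^{-1}=\gamma_j^{\pm1}$ for all $m\in M$.

The $\gamma_j$ generate $M/M_0$. Indeed, the Bruhat cells form a cell decomposition of $K/M$ with one vertex. Its edges are the loops $k_j(\theta)M$, $0\le\theta\le\pi$, with $j$ circular \cite{Wi,RS}. These loops generate $\pi_1(K/M)$, which maps onto $M/M_0$ because $K$ is connected.

Let $M_j$ be generated by $M_0$ and the $\gamma_l$ with $l\le j$ circular. These subgroups are normal in $M$, and $M_\ell=M$. Define $\cB\subset V$ as the product of the $\cB_j$, except that for circular $j$ we take the range
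\begin{equation}\label{nu}
|\xi_j|<\nu_j\,\pi/2,\qquad \nu_j=[M_j:M_{j-1}].
\end{equation}
We claim that $(\xi,m)\mapsto k(\xi)m$ is a full chart $\cB\times M_0\to K$, with the same density \eqref{haarK}.

We argue by descending induction. Suppose that the ranges with index greater than $j$ have been enlarged and $M$ has been replaced by $M_j$. If $j$ is not circular then $M_{j-1}=M_j$. If $j$ is circular, \eqref{equiv} shows that for any integer $c$ the substitution
\[
\xi_j\to\xi_j-c\pi,\qquad \xi_l\to\Ad(\gamma_j^c)\xi_l\quad(l<j),\qquad m\to\gamma_j^c\,m
\]
preserves $k(\xi)m$. It also preserves the density. Up to finitely many points, the interval \eqref{nu} corresponds bijectively to the pairs consisting of $\xi_j-c\pi\in(-\pi/2,\pi/2)$ and $c\bmod\nu_j$. Also, $M_j$ is the disjoint union of the $\nu_j$ cosets $\gamma_j^cM_{j-1}$.

So, after enlarging the $j$-th range and replacing $M_j$ by $M_{j-1}$, we have a full chart on the complement of finitely many hyperplanes. By continuity the Jacobian is given by \eqref{haarK} on these hyperplanes too, and it is positive there. A local diffeomorphism which is injective on a dense open set is injective. This proves the claim.

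\paragraph{The gauge.} In this chart $M$ acts linearly on $\cB$ and by conjugation on $M_0$. Let $T$ be a maximal torus of $M_0$, with algebra $\f t$, and write the roots of $M_0$ as $e^{\Phi}\mapsto e^{i\mu(\Phi)}$. Define the bounded convex polyhedron
\begin{equation}\label{tplus}
\f t_+=\{\Phi\in\f t:\ \mu(\Phi)>0\ \text{for }\mu>0,\quad |\Phi|<|\Phi-\lambda|\ \text{for }0\ne\lambda\in\f t,\ e^\lambda=1\}.
\end{equation}
Its closure meets all conjugacy classes of $M_0$. Taking for $\lambda$ the coroots times $2\pi$ gives $0<\mu(\Phi)<2\pi$, so the centralizer of $e^\Phi$ has algebra $\f t$.

If $m\in M_0$ conjugates $e^\Phi$ to $e^{\Phi'}$, with $\Phi,\Phi'\in\f t_+$, it therefore acts on $\f t$ as a Weyl element $w$, and $e^{w\Phi-\Phi'}=1$. The second condition in \eqref{tplus} gives $w\Phi=\Phi'$, and the first gives $w=1$. By Weyl's integration formula, $\f t_+$ is then a slice for $M_0$, with residual group $T$ and measure $\prod_{\mu>0}\sin^2(\mu(\Phi)/2)\,d\Phi$.

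Let $B$ be generated by $T$ and the $\gamma_j$. The $\gamma_j$ commute with $M_0$, whose centre lies in $T$. Hence $B\cap M_0=T$ and $M/B=M_0/T$. By rule (ii), $\cB\times\f t_+$ is a slice for $M$ with residual group $B$.

The element $\Ad\gamma_j$ is the image of $-1\in SL(2,\R)$, so it acts on $\f k_\beta$ by the sign $(-1)^{\beta(h_j)}$. Thus $B$ acts on $V$ through a compact abelian group. We split each $\f k_\beta$ into real and complex weight lines, and Section 2.1 gives a convex cone $\Gamma\subset V$ and a monomial $\Pi$.

An element of $M$ acting trivially on $V$ acts trivially on all $\f g_{\pm\beta}$. These spaces generate $\f g$, because there are no compact factors. The kernel of $B$ on $V$ is therefore contained in $Z$. It equals $Z$, since $Z$ acts trivially on $K$ and so lies in every residual group. By rules (i) and (ii), the elements
\begin{equation}\label{KM}
\bar k=k(\xi)\,e^\Phi,\qquad \xi\in\cB\cap\Gamma,\quad\Phi\in\f t_+,
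\end{equation}
form a slice for the adjoint action of $M$ on $K$. Its residual group is $Z$ and its density is
\begin{equation}\label{JK}
J_K(\xi,\Phi)=\Pi(\xi)\;\prod_{j=1}^\ell\omega_j\,\Delta_j^{\,n_j}\;\prod_{\mu>0}\sin^2\frac{\mu(\Phi)}2 .
\end{equation}

\subsection{Reduction of $G$ under $K$.}

The polar map $(uM,\tau,k)\mapsto e^{\Ad(u)\tau}k$ is a full chart $K/M\times\f a_+\times K\to G$, with density $\prod_{\beta>0}\sinh^{m_\beta}\beta(\tau)$ \cite[Ch.~I, Thm.~5.8]{H2}. Now
\[
u\,(e^\tau k)\,u^{-1}=e^{\Ad(u)\tau}\,(uku^{-1}).
\]
So the elements $e^\tau k$ form a slice for the adjoint action of $K$. Its residual group $M$ acts on $k$ by conjugation, and this is the action reduced in Section 2.3. By rule (i) we obtain the slice
\begin{equation}\label{main}
\boxed{\ \bar g(x)=e^\tau\,k_\ell(\xi_\ell)\cdots k_1(\xi_1)\,e^\Phi,\qquad
x=(\tau,\xi,\Phi)\in D=\f a_+\times(\cB\cap\Gamma)\times\f t_+\ }
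\end{equation}
with residual group $Z$ and density
\begin{equation}\label{J}
J(x)=J_K(\xi,\Phi)\prod_{\beta>0}\sinh^{m_\beta}\beta(\tau).
\end{equation}

It remains to look at the boundary. The map $(h,x)\mapsto h\bar g(x)h^{-1}$ is continuous on $K\times\overline D$. It is proper, since $\tau$ is the only unbounded variable. Its image is closed and dense, hence all of $G$.

Suppose next that $\bar g(x')=h\bar g(x)h^{-1}$ with $x\in D$ and $x'\in\overline D$. Choose $x_n\in D$ tending to $x'$. The inverse of the chart is continuous at $\bar g(x')$, so $(Z,x_n)$ tends to $(hZ,x)$. Thus $x'=x$ and $h\in Z$. We have proved our main result.

\medskip
\noindent{\bf Result 1.} {\it Let $G$ be connected and semisimple, with finite centre $Z$ and no compact factors. Let $\bar g$, the convex domain $D$ and $J$ be given by \eqref{main} and \eqref{J}.
\begin{itemize}
\item[(a)] Every $g\in G$ equals $h\,\bar g(x)\,h^{-1}$ for some $h\in K$ and $x\in\overline D$.
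\item[(b)] If $x\in D$, no other point of $\overline D$ represents the same orbit, and $h$ is unique modulo $Z$.
\item[(c)] The map $K/Z\times D\to G$ is a diffeomorphism onto an open set whose complement has measure zero. For integrable $f$,
\[
\int_G f(g)\,dg={\rm const}\int_D\int_K f\big(h\,\bar g(x)\,h^{-1}\big)\,J(x)\,dh\,dx .
\]
\end{itemize}}

As a check, $\Gamma$ removes $\dim T$ phases and $\Phi$ supplies $\dim T$ angles. The number of invariants is $\dim\f a+\dim N=\dim G-\dim K$.

\subsection{Reduction of the compact form under $K$.}

Let $U$ be compact, connected and semisimple, with an involutive automorphism $\sigma$. Let $K$ be the identity component of its fixed group, and assume that $\f k$ contains no non-zero ideal of $\f u=\f k\oplus i\f p$. The connected subgroup of $U_\C$ with algebra $\f k\oplus\f p$ is a group $G$ as above, with the same $K$. Its centre $Z$ is the intersection of $K$ with the centre of $U$. Section 2.3 applies unchanged, and only the polar step needs attention.

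Let $\Lambda$ be the lattice of $\lambda\in\f a$ with $e^{i\lambda}\in K$, and put
\begin{equation}\label{aU}
\f a_+^U=\{\tau\in\f a_+:\ |\tau|<|\tau-\lambda|\ \text{for }0\ne\lambda\in\Lambda\}.
\end{equation}
This polyhedron is known from the study of cut loci \cite{Sa}; we check what we need. We have $U=Ke^{i\f a}K$, and the Weyl group and $\Lambda$ bring any $\tau$ into the closure of \eqref{aU}. The map $(uM,\tau)\mapsto ue^{i\tau}K$ has Jacobian $\prod_{\beta>0}|\sin\beta(\tau)|^{m_\beta}$ \cite[Ch.~I, Thm.~5.10]{H2}. Also $e^{i\pi h_\beta}=e^{\pi(e+\sigma e)}\in K$, both sides being the image of $-1\in SL(2,\C)$. So $0<\beta(\tau)<\pi$ on $\f a_+^U$ for all $\beta>0$, and the Jacobian does not vanish.

For injectivity, let $ue^{i\tau}K=e^{i\tau'}K$ with $u\in K$ and $\tau,\tau'\in\f a_+^U$. Applying $g\mapsto g\,\sigma(g)^{-1}$ gives $ue^{2i\tau}u^{-1}=e^{2i\tau'}$. The vectors of $\f p$ fixed by $\Ad e^{2i\tau}$, or by $\Ad e^{2i\tau'}$, are exactly those of $\f a$. Hence $u$ acts on $\f a$ as a Weyl element $w$, with $w\tau-\tau'\in\Lambda$. By \eqref{aU} we get $w\tau=\tau'$, so $w=1$ and $u\in M$.

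The polar map $(uM,\tau,k)\mapsto e^{i\Ad(u)\tau}k$ is therefore a full chart of $U$. The argument of Section 2.4 now gives the following.

\medskip
\noindent{\bf Result 2.} {\it Result 1 holds for $U$ under $K$, with $e^\tau$, $\f a_+$ and $\sinh$ replaced by $e^{i\tau}$, $\f a_+^U$ and $\sin$.}
\medskip

Both the domain and the density are products. So for a Haar distributed element of $U$ the invariants $\tau,\xi_1,\dots,\xi_\ell,\Phi$ are independent random variables.

\section{The classical and split groups}

We now make the ranges and gauge conditions explicit. In applying \eqref{rules} we list first the weight lines on which a condition is imposed.

\subsection{Reduction of $Sp(p,q)$, $SU(p,q)$ and $SO_0(p,q)$.}

Let $\F=\HH$, $\C$ or $\R$ respectively, $d=\dim_\R\F$ and $p\ge q\ge1$, excluding $SO_0(1,1)$. The group $Sp(p,q)$ is the $USp(2p,2q)$ of \cite{Lugo}. We use indices $1\le i<j\le q$ and $q<a\le p$, and write $i'=p+i$. Take $\tau=\sum_i\tau_i(E_{ii'}+E_{i'i})$ and $\epsilon_i(\tau)=\tau_i$. The coefficient of $\epsilon_i$ in $\rho$ is $d(q-i)+\frac d2(p-q)+d-1$, and \eqref{nbeta} gives
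\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c}
\beta&\text{element of }\f k_\beta&m_\beta&n_\beta\\ \hline
\epsilon_i-\epsilon_j&X^-_{ij}=A_{ij}(x^-_{ij})+A_{i'j'}(x^-_{ij})&d&d(j-i-1)\\
\epsilon_i+\epsilon_j&X^+_{ij}=A_{ij}(x^+_{ij})-A_{i'j'}(x^+_{ij})&d&d(p+q+1-i-j)-2\\
\epsilon_i&X_i=2\sum_aA_{ia}(v_{ia})&d(p-q)&2d(q-i)\\
2\epsilon_i&Y_i=y_i(E_{ii}-E_{i'i'})&d-1&d(q-i)\ \text{ if }p=q
\end{array}
\]
Here $x^\pm_{ij},v_{ia}\in\F$, and $y_i\in\F$ is imaginary. The norms of the four elements are $|x^-_{ij}|$, $|x^+_{ij}|$, $|v_i|$ and $|y_i|$. Rows of multiplicity zero are absent, and $2\epsilon_i$ is indivisible only for $p=q$.

The reduced word that reverses $\epsilon_1,\dots,\epsilon_q$ in turn gives
\begin{equation}\label{pq}
\bar g=e^\tau R_q\cdots R_1\,e^\Phi,\qquad
R_i=e^{X^+_{i,i+1}}\cdots e^{X^+_{iq}}\;e^{Y_i}e^{X_i}\;e^{X^-_{iq}}\cdots e^{X^-_{i,i+1}} .
\end{equation}
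For $SO_0(q,q)$ we use the induced order of the roots $\epsilon_i\pm\epsilon_j$. The ranges \eqref{kbeta} are $|v_i|<\pi/4$ if $d>1$, and all other norms less than $\pi/2$. Enlargements due to \eqref{nu} are noted below. The group $M$ consists of the matrices ${\rm diag}(u_1,\dots,u_q,m;u_1,\dots,u_q)$ in $K$, with $|u_i|=1$.

\paragraph{$Sp(p,q)$.} Here $M=Sp(1)^q\times Sp(p-q)$ is connected. The torus has angles $\phi_1,\dots,\phi_p$, and $\f t_+$ is
\[
0<\phi_i<\pi\quad(i\le q),\qquad \pi>\phi_{q+1}>\dots>\phi_p>0 .
\]
Write a quaternion as $x=x'+x''{\bf j}$ with $x',x''\in\C$. The torus rotates $(x^-_{i,i+1})'$ by $\phi_i-\phi_{i+1}$, $v'_{qa}$ by $\phi_q-\phi_a$, and $y_1''$ by $2\phi_1$. These $p$ characters are independent, with common kernel $\pm1$. So $\Gamma$ is
\begin{equation}
(x^-_{i,i+1})'>0\quad(i<q),\qquad v'_{qa}>0\quad(q<a\le p),\qquad y_1''>0,
\end{equation}
and $\Pi$ is the product of these numbers. The last factor of \eqref{JK} is proportional to $\prod_{l=1}^p\sin^2\phi_l\prod_{q<a<b\le p}(\cos\phi_a-\cos\phi_b)^2$. The number of invariants is
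\[
q+4q(q-1)+4q(p-q)+3q-p+p=4pq .
\]

\paragraph{$SU(p,q)$.} The torus has dimension $p-1$. The conditions are $x^-_{i,i+1}>0$ and $v_{qa}>0$, and they leave only scalar matrices. For $p=q$ the group $M$ has two components, and \eqref{nu} gives $|y_q|<\pi$.

\paragraph{$SO_0(p,q)$.} Now $u_i=\pm1$, $\prod u_i=1$ and $m\in SO(p-q)$. Equation \eqref{nu} gives $|x^-_{i,i+1}|<\pi$. The torus is fixed by $v_{q,q+2l-1}>0$ and $v_{q,q+2l}=0$ for $1\le l\le(p-q)/2$. The signs act on $x^-_{i,i+1}$ by $u_iu_{i+1}$. For odd $q$ we impose $x^-_{i,i+1}>0$ for all $i<q$. For even $q$ we impose this for $i<q-1$, and add $v_{qp}>0$ if $p$ is odd.

\subsection{Reduction of $SU^*(2n)$ under $Sp(n)$.}

We view this group as $SL(n,\HH)$, $n\ge2$. Then $\tau$ is real, diagonal and traceless, with decreasing entries, and $M=Sp(1)^n$. The roots $\epsilon_i-\epsilon_j$ have multiplicity $4$ and $n_\beta=4(j-i-1)$. With the pairs $i<j$ in lexicographic order from right to left,
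\begin{equation}
\bar g=e^\tau\;\overleftarrow{\prod_{i<j}}\;e^{A_{ij}(x_{ij})}\;{\rm diag}(e^{{\bf i}\phi_1},\dots,e^{{\bf i}\phi_n}),\qquad |x_{ij}|<\frac\pi2,\quad 0<\phi_i<\pi .
\end{equation}
The torus rotates $x'_{ij}$ by $\phi_i-\phi_j$ and $x''_{ij}$ by $\phi_i+\phi_j$. The gauge conditions are $x'_{i,i+1}>0$ for $i<n$, and $x''_{n-1,n}>0$. There remain $(n-1)(2n+1)$ invariants, with density
\begin{equation}
J=x''_{n-1,n}\prod_{i<n}x'_{i,i+1}\prod_i\sin^2\phi_i
\prod_{i<j}\sinh^4(\tau_i-\tau_j)\,\frac{\sin^32|x_{ij}|}{|x_{ij}|^3}\,\cos^{4(j-i-1)}|x_{ij}| .
\end{equation}

\subsection{Reduction of the split groups.}

Let $G$ be the split form of a simply connected complex group, such as $SL(n,\R)$, $Sp(2n,\R)$ or $E_{8(8)}$. All multiplicities are one. The group $M$ is a product of copies of $\mathbb Z_2$, one generated by each $\gamma_j$. With normalized root vectors $e_j$,
\begin{equation}
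\bar g=e^\tau\,\overleftarrow{\prod_j}\;e^{\theta_j(e_j+\sigma e_j)},\qquad
J=\prod_j\sinh\beta_j(\tau)\,(\cos\theta_j)^{\rho(h_j)-1}.
\end{equation}
The ranges are $|\theta_j|<\pi$ for simple roots and $|\theta_j|<\pi/2$ for the others.

The signs by which $M$ acts on the simple angles are given by the Cartan matrix modulo $2$. We impose $\theta_j>0$ for a maximal set of simple roots whose values on the simple coroots are linearly independent modulo $2$. For $E_{8(8)}$ the Cartan matrix has determinant one. So the $8$ simple angles lie in $(0,\pi)$ and the other $112$ in $(-\pi/2,\pi/2)$. With $\tau$ they make up the $128$ invariants.

\subsection{Decomposition under a maximal torus}

Let $K$ be any compact connected semisimple group and take $G=K_\C$. Then $M=T$ is a maximal torus of $K$, and each $\xi_j$ is a complex number with $|\xi_j|<\pi/2$. Equations \eqref{KM} and \eqref{JK} are the decomposition of $K$ under $T$.

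Denote by $z_k$ the variable of the $k$-th simple root, and by $c_{kl}$ the value of that root on the $l$-th simple coroot $h^{(l)}$. Thus $c$ is the Cartan matrix. Conjugation by $\exp(i\sum_l\eta_lh^{(l)})$ multiplies $z_k$ by $\exp(i\sum_lc_{kl}\eta_l)$. The simple roots are independent and their common kernel is the centre. So the gauge is $z_k>0$ for all $k$, and it is reached with
\begin{equation}
\eta_l=-\sum_k(c^{-1})_{lk}\,\arg z_k .
\end{equation}
This role of the inverse Cartan matrix was observed for $SU(n+1)$ in \cite[Sec.~3.3]{Lugo}, and conjectured there for other groups.

\section{The decomposition under other subgroups}

Let first $H$ be any closed subgroup of the group $K$ of Result 1 or 2. In the chart $K/Z\times D$ it acts only on the first factor. Its orbits are thus represented by $u\,\bar g(x)\,u^{-1}$, with $u$ running over $HZ\backslash K$. The measure is $J(x)\,dx$ times the invariant measure of this coset space. The adjoint problem is reduced to an ordinary coset decomposition.

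This covers, up to conjugation, every compact subgroup of $G$. For simple $U$ it covers the centralizer of any non-trivial torus, because the image of the torus in $\Ad U$ contains an involution.

For non-compact subgroups we use a different and simpler argument, which gives less. Let $G$ be a connected linear semisimple group, possibly compact, or one of
\begin{equation}\label{quad}
GL(n,\F),\ SO(p,q),\ U(p,q),\ Sp(p,q),\ Sp(2n,\R),\ SO^*(2n),\ SO(n,\C),\ Sp(2n,\C).
\end{equation}
Let $H$ be the identity component of a reductive real algebraic subgroup, such that $\f h$ contains no non-zero ideal of $\f g$. Let $Z_H$ be the kernel of its action on $\f g$. We reduce the algebra first and then pass to the group. Cayley variables, and the device of diagonalizing the $H$-part before fixing phases, were used for rank one orthogonal cosets in \cite{BS,BaS}.

\paragraph{The algebra.} Write $\f g=\f h\oplus\f q$ with $\f q$ invariant under $H$. The kernel of $\f h$ on $\f q$ is an ideal of $\f g$, hence zero. The kernel of $H$ on $\f q$ is then discrete and normal, hence central, and so it equals $Z_H$.

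Let $\f c_1,\dots,\f c_b$ represent the conjugacy classes of Cartan subalgebras of $\f h$, with centralizers $C_i\subset H$. The regular set of $\f h$ has full measure and is the disjoint union of the images of $H/C_i\times\f c_i^{\rm reg}$. Each of these maps is a covering whose group is the finite Weyl group of $C_i$, with Jacobian $|\det(\ad Y)_{\f h/\f c_i}|$ \cite[Sec.~2.4]{Wa}. Let $\f c_i^+$ be the regular part of an open fundamental cone of that finite group. By rule (ii), the sets $\f c_i^+\times\f q$ are slices for disjoint invariant open sets that fill $\f g$ up to a null set. Their residual groups are the $C_i$.

The group $C_i$ has finite index in the real points of an algebraic torus. It acts on $\f q$ by real and complex characters, and preserves Lebesgue measure because $G$ and $H$ are unimodular. The successive kernels of these characters have finitely many components. Their algebras contain the elliptic and hyperbolic parts of their elements, since a weight is imaginary on the first part and real on the second. So each $I_s$ has finitely many components, and its identity component is $1$, $\R_+$, $U(1)$ or $\C^*$. It therefore has the form assumed in Section 2.1. We obtain slices $\Gamma_i\subset\f q$ with densities $\Pi_i$ and residual group $Z_H$.

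\paragraph{The group.} For the groups \eqref{quad} use the Cayley map $E(X)=(1+X)(1-X)^{-1}$. It is an equivariant diffeomorphism from the set $O\subset\f g$ where $1-X^2$ is invertible onto the set where $1+g$ is invertible, which has full measure. Its Jacobian is
\begin{equation}\label{cay}
J_E(X)=|{\det}_\R(1-X^2)|^{-\dim\f g/n_\R},
\end{equation}
where $n_\R$ is the real dimension of the defining space. Indeed, $E^{-1}dE=2(1+X)^{-1}dX\,(1-X)^{-1}$, and for $GL(n,\F)$ this gives \eqref{cay} at once. In the other cases it has the form $2\,y^*dX\,y$, with $y=(1-X)^{-1}$ and $*$ the adjoint for the defining form. The modulus of the determinant of $X'\mapsto y^*X'y$ on $\f g$ is multiplicative in $y$. It is thus a power of $|\det_\R y|$, and scaling $y$ fixes the exponent.

For a general connected linear semisimple $G$ we use finitely many maps $E$. The covering statement above holds both for $\f g$ and for $G$ \cite[Sec.~2.4]{Wa}. Let $C$ run over representatives of the Cartan subgroups of $G$, which are abelian, with algebra $\f c$ and Weyl group $W_C$. Choose one component $f\exp\f c$ in each $W_C$-orbit of components of $C$. Its stabilizer in $W_C$ lifts to a discrete group of affine isometries of $\f c$, which contains the translations by $\ker\exp$.

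Take an open Dirichlet domain of this group, and cut it into finitely many pieces $\mathcal P$ by the translates of a fundamental cone of $W_C$. Remove the points $Y$ where $Y$ or $fe^Y$ is singular. Then $G/C\times\mathcal P$ embeds as an open set both in $\f g$ and in $G$. On $O=\Ad(G)\mathcal P$ we get an equivariant map
\begin{equation}\label{pieces}
E(\Ad(y)Y)=y\,fe^Y y^{-1},\qquad
J_E=\frac{|\det(1-\Ad(fe^Y))_{\f g/\f c}|}{|\det(\ad Y)_{\f g/\f c}|}.
\end{equation}
The images of these maps are disjoint and fill $G$ up to a null set. For compact $G$ one piece suffices, namely the polyhedron \eqref{tplus} of $G$, with $E=\exp$. Combining the two reductions, we arrive at the general statement.

\medskip
\noindent{\bf Result 3.} {\it For $G$ and $H$ as above, every $g$ in an open set of full measure can be written as
\[
g=h\,E(Y+v)\,h^{-1},\qquad h\in H,\quad Y\in\f c_i^+,\quad v\in\Gamma_i,\quad Y+v\in O .
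\]
The map $E$, the index $i$, the variables $Y,v$ and the coset $hZ_H$ are unique. There are finitely many charts, and in each of them the Haar measure is
\[
J_E(Y+v)\;|\det(\ad Y)_{\f h/\f c_i}|\;\Pi_i(v)\;dh\,dY\,dv .
\]
For the groups \eqref{quad} the Cayley map gives one rational chart for each class of Cartan subalgebras of $\f h$.}

\section{Conclusions}

Equation \eqref{main} gives the adjoint decomposition for all Riemannian symmetric pairs of non-compact type, and Section 2.5 does the same for compact type. It needs only the restricted roots, their multiplicities, the weights of $M$ and the lattices that fix the global form of the group. Compared with \cite{Lugo}, it includes the symplectic, quaternionic and exceptional groups, and all its exponentials are elementary. It reaches every orbit, counts each generic orbit once, and comes with its measure. We know of no earlier parametrization with these properties for general rank.

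Some limits should be kept in mind. Points of the boundary of $D$ may be identified, and we have not described these identifications. Uniqueness of $h$ cannot hold everywhere in any parametrization, as $g=1$ shows. For non-compact gauge groups Result 3 omits a null set, and we do not claim that its density factorizes.

In a gauged model, $J$ is the product of the Haar density and the Faddeev-Popov determinant of the gauge $g=\bar g(x)$. The first construction of Section 4 applies to the single time cosets $G/[K,K]$ with $G/K$ Hermitian \cite{GQ}, where it adds one angle to $D$. Result 3 applies to the non-Riemannian pairs such as $SO(p+n,q)$ under $SO_0(n,q)$ mentioned in \cite{Lugo}. The computation of the corresponding background fields is left for future work.

\end{document}
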